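\documentclass[pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\RE}{\mathrm{Re}}

\begin{document}

\title{Full characterization of mixed biphotons with one fixed frequency shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time-frequency state of a real photon pair (biphoton) is generally mixed, and its spectrum can be much wider than any available frequency shift. Existing interferometric methods for such states need either a characterized reference pulse or a shift scanned across the whole spectrum. We show theoretically that interfering two pairs removes both requirements. With slow detectors and one fixed shift $\mu$, which may be arbitrarily small, three interferograms determine the density operator of every biphoton confined to a time window of length $2\pi/\mu$. Nothing is assumed about purity, bandwidth, factorization or exchange symmetry. The second pair may be in any unknown state, and that state is determined too. Measuring one pair at a time cannot achieve this with any finite set of shifts. For random mixed states with $d$ modes per photon, it needs exponentially many pairs in $d$ even if the shift is tunable over any fixed fraction, below one, of the bandwidth. The two-pair interferometer needs polynomially many.
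\end{abstract}

\maketitle

\section{\label{sec:1}INTRODUCTION}

Time and frequency give a photon pair a large state space for communication, sensing and computation \cite{Brecht}. To use it, one must be able to measure the state that a source emits \cite{Review}. An ideal source is described by a joint spectral amplitude (JSA). Pump fluctuations, timing jitter and unobserved degrees of freedom turn the JSA into a density operator, which depends on four frequencies.

One route to the spectral phase is to interfere a photon with a frequency-shifted version of itself, as in classical spectral shearing \cite{SPIDER}. Shifts have been added to the Hong-Ou-Mandel (HOM), N00N state and Franson interferometers \cite{Douce,Fabre,Chen}. Li \emph{et al.} \cite{Li} added a tunable shift to a combination interferometer. They recover a pure state whose JSA is symmetric or antisymmetric and factorizes into functions of the frequency sum and difference, and they leave the effects of finite sampling and loss open. Davis \emph{et al.} \cite{Davis20} measured a pure JSA without these structural assumptions, using a fixed shift and spectrometers.

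For mixed states, however, a shift reveals only the elements of the density matrix that lie at that distance from the diagonal. The known remedy is to scan the shift across the spectrum \cite{Rohde,Davis18,Davis20}. The bandwidth of the states that can be measured is then limited by the shifter \cite{Davis18}.

A second route is two-photon interference with a reference pulse \cite{Wasilewski,Thiel,Thekkadath}. It handles broadband mixed states, but the amplitude and phase of the reference must be known beforehand. Interference between two emissions of the unknown source needs no reference. It has been used to obtain partial information, such as the purity \cite{Cassemiro} or phase correlations in the JSA \cite{Bell}.

Here we show that two emissions and one fixed shift give the complete state. The idea is to treat the density matrix as a wave function of four frequencies and to apply spectral shearing to it. We use the interferometer geometry of Yurke and Stoler \cite{YS}. Recovering two unknown fields from their sheared products is known for coherent classical light \cite{MICE} and has been adapted to pure JSAs \cite{Gianani}. The use of one quantum system as a reference frame for another is also well established \cite{BRS}. What we add is a reconstruction theorem for density operators of any rank, a finite-sample error bound, and proofs that single-pair measurements with limited shifts cannot match them.

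Section \ref{sec:2} establishes what can be learned from one pair at a time. Section \ref{sec:3} introduces the two-pair interferometer without a shift. Section \ref{sec:4} adds the shift and gives the main results. Section \ref{sec:5} compares the schemes and treats imperfections, and Sec.~\ref{sec:6} concludes. The proofs are in the appendices.

\section{\label{sec:2}Generalized single-pair interferometer}

The signal ($s$) and idler ($i$) photons occupy separate spatial modes. We measure frequencies from a carrier and let them range over the real line. Write $x=(\omega_s,\omega_i)$, $y=(\omega_s',\omega_i')$ and $z=(x,y)$. A state $\rho$ with eigenvalues $p_n$ and eigenfunctions $f_n$ has the kernel
\begin{equation}
K(x,y)=\sum_n p_nf_n(x)f_n^*(y)=K^*(y,x).
\end{equation}
We call $\rho$ \emph{time-limited} if both photons arrive within a window $[0,T]$, and we set
\begin{equation}
\mu=2\pi/T .
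\end{equation}
The window can always be enlarged, so $\mu$ can be as small as desired.

Let $|e_x\rangle$ have the temporal amplitude $T^{-1}e^{-ix\cdot t}$ on $[0,T]^2$. On any lattice $x_0+\mu\mathbb Z^2$ these states form the Fourier basis of the window. Hence a time-limited state obeys, for every offset $z_0$,
\begin{equation}
\label{sampling}
\rho=\mu^2\sum_{(x,y)\in z_0+\mu\mathbb Z^4}K(x,y)\,|e_x\rangle\langle e_y| .
\end{equation}
Its kernel is the Fourier transform of a compactly supported function and is therefore real-analytic. We will repeatedly use the fact that a nonzero real-analytic function vanishes only on a set of measure zero.

A delay $\tau$ and a frequency shift $\nu$ act on one photon as
\begin{equation}
[U(\tau,\nu)f](\omega)=e^{i\omega\tau}f(\omega+\nu).
\end{equation}
All detectors are slow, meaning that they do not record arrival times.

Consider the Franson arrangement, in which each photon passes through its own Mach-Zehnder interferometer. One arm of the signal interferometer applies $e^{i\theta_s}A_s$ with $A_s=U(\tau_s,\nu_s)$, and likewise for the idler. Label the signal and idler outputs by $s_1,s_2=\pm1$. With $\RE X=(X+X^\dagger)/2$, the coincidence probability is (Appendix \ref{app:A})
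\begin{equation}
\label{R1}
R(s_1,s_2)=\frac14\Tr\Big\{\rho\,\big[1+s_1\RE(e^{i\theta_s}A_s)\big]\otimes\big[1+s_2\RE(e^{i\theta_i}A_i)\big]\Big\}.
\end{equation}
Choose $\theta_s$ and $\theta_i$ independently and uniformly from $\{0,\pi/2\}$, and give each event the score
\begin{equation}
\label{score}
S=4s_1s_2\,e^{-i(\theta_s+\theta_i)} .
\end{equation}
With $\tau=(\tau_s,\tau_i)$ and $\nu=(\nu_s,\nu_i)$, the mean score is
\begin{equation}
\label{C1}
\langle S\rangle=\Tr[(A_s\otimes A_i)\rho]=\int d^2x\,K(x+\nu,x)e^{i\tau\cdot x}.
\end{equation}
A delay scan thus yields one off-diagonal slice of $K$ for each $\nu$.

For the impossibility statements we allow a general \emph{single-pair apparatus}. This is any linear network of frequency shifters and time-invariant elements that receives one pair, has vacuum at its other inputs, and ends in slow detectors. It may contain pulse shapers and spectrometers, and it may interfere the signal with the idler. It has \emph{range} $\Delta$ if the net shifts along all its paths lie in an interval of length $\Delta$. The schemes of Refs.~\cite{Fabre,Li,Davis20} are of this type.

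\medskip\noindent\textbf{Result 1.} \emph{(a) With the shifts $0,\mu,\dots,r\mu$ and scanned delays, Eq.~(\ref{R1}) determines every time-limited state of rank at most $r$ among all time-limited states. (b) If only $r-1$ nonzero shifts are available, whatever their sizes, two orthogonal time-limited states of rank at most $r$ give the same probabilities (\ref{R1}) at all settings. (c) For any family of single-pair apparatuses whose net shifts belong to one finite set, two orthogonal time-limited states give identical statistics.}
\medskip

The proof is in Appendix \ref{app:A}. For $r=1$, one fixed shift determines every time-limited pure state, and the data also prove that the state is pure. In finite dimensions, Baldwin \emph{et al.} \cite{Baldwin} showed that a few diagonals determine a low-rank state outside an exceptional set. Part (a) has no exceptional states.

Part (c) leaves open the use of a continuously tunable shift of limited range, which determines $K$ in principle by analytic continuation. To find its cost, let $\mathcal H_d$ be spanned by the states $|e_x\rangle$ with $x\in\mu\{0,\dots,d-1\}^2$. Each photon then has $d$ modes and nominal bandwidth $d\mu$, and the dimension is $D=d^2$. By a \emph{random mixed state} we mean one drawn from the Hilbert-Schmidt measure \cite{ZS},
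\begin{equation}
\label{HS}
\rho=W/\Tr W,\qquad W=GG^\dagger ,
\end{equation}
where $G$ is a $D\times D$ matrix of independent standard complex Gaussians. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms.

\medskip\noindent\textbf{Result 2.} \emph{Fix $0\le\beta<1$. There is a $c>0$ such that the following holds for all large $d$. Suppose that copies of a random mixed state are measured with adaptively chosen single-pair apparatuses of range at most $\beta d\mu$. If the estimate satisfies $\|\hat\rho-\rho\|_1\le(1-\beta)^4/20$ with probability at least $0.9$, then at least $e^{cd}$ pairs were used.}
\medskip

The probability is taken over the state and the outcomes. The proof, in Appendix \ref{app:B}, starts from a selection rule of the kind studied by Marvian and Spekkens \cite{MS}.

\section{\label{sec:3}Two-pair interferometer}

Now take two independent pairs, in states $\rho$ and $\sigma$ with kernels $K$ and $L$. They may be two emissions of one source, in which case $\sigma=\rho$.

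The two signal photons enter a Yurke-Stoler interferometer. Each meets a 50/50 beam splitter whose outputs lead to two stations, A and B. At each station, another 50/50 beam splitter combines the two incoming arms and feeds two detectors labeled $\pm1$. The photon from $\rho$ undergoes $e^{i\theta_s}A_s$ on its way to A and $B_s$ on its way to B, where
\begin{equation}
A_s=U(\tau_s,\nu_s),\qquad B_s=U(\tau_s',0).
\end{equation}
The arms of the photon from $\sigma$ are empty. The two idlers enter a second interferometer of the same kind.

We keep the events with one photon at each of the four stations. Without loss, they occur with probability $1/4$ for all states and settings. Let $s_1$ be the product of the two signal labels and $s_2$ the product of the two idler labels. Appendix \ref{app:C} shows that the mean of the score (\ref{score}) over these events is
\begin{equation}
\label{C2}
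C_\nu(\tau,\tau')=\Tr[A\rho B^\dagger\sigma]=\int d^2x\,d^2y\;K(x+\nu,y)L^*(x,y)\,e^{i\tau\cdot x-i\tau'\cdot y},
\end{equation}
where $A=A_s\otimes A_i$ and $B=B_s\otimes B_i$.

In contrast to Eq.~(\ref{C1}), $x$ and $y$ are now independent. For $\nu=0$ and $\sigma=\rho$, a Fourier transform gives $|K(x,y)|^2$ at every distance from the diagonal.

The phase of $K$ cannot be fully recovered without a shift, however many pairs are interfered. A spectral phase $e^{i\phi(\omega)}$ applied to every photon commutes with all time-invariant linear networks and is invisible to slow detectors. For example, let $b(x)$ be the JSA of a smooth pulse inside the window, and let $g>0$. The JSAs $(\omega_s\pm ig)(\omega_i\pm ig)b(x)$ describe two different time-limited states that are related by such a phase.

\section{\label{sec:4}Generalized two-pair interferometer}

We now use three settings, $\nu=(0,0)$, $(\mu,0)$ and $(0,\mu)$, and call their interferograms $C_0$, $C_1$ and $C_2$. At most one arm is shifted at a time. Let $a_0=0$, and let $a_1,\dots,a_4$ be the steps of length $\mu$ along the four axes of $z$. By Eq.~(\ref{C2}), Fourier inversion of $C_j$ gives
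\begin{equation}
\label{F}
F_j(z)=K(z+a_j)L^*(z),\qquad j=0,1,2.
\end{equation}
Hermiticity supplies the remaining two directions: the functions $F_3(x,y)=F_1^*(y,x)$ and $F_4(x,y)=F_2^*(y,x)$ also obey Eq.~(\ref{F}). Wherever $F_0\neq0$, the unknown kernel $L$ cancels, leaving the reconstruction formula
\begin{equation}
\label{ratio}
K(z+a_j)=\frac{F_j(z)}{F_0(z)}\,K(z),\qquad j=1,\dots,4 .
\end{equation}

\medskip\noindent\textbf{Result 3.} \emph{Let $\rho$ be any time-limited biphoton state, and let $\sigma$ be any biphoton state at all. Among all such inputs, the interferograms $C_0,C_1,C_2$ determine both $\rho$ and $\sigma$. The same holds with ``time-limited'' replaced by ``having a real-analytic kernel'' if the measurement is made with two fixed shifts of irrational ratio.}
\medskip

Appendix \ref{app:D} contains the proof and an example. The second statement covers pulses with Gaussian tails.

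When $\sigma$ is also time-limited, the reconstruction is direct. For almost every offset $z_0$, the function $F_0$ has no zero on the lattice $z_0+\mu\mathbb Z^4$. Equation (\ref{ratio}) carries $K$ from one point to the whole lattice. Equation (\ref{sampling}) then gives $\rho$ up to a constant, which is fixed by $\Tr\rho=1$. Finally, $L^*=F_0/K$.

We turn to finite data, taking $\sigma=\rho$ and writing $k(z)=\mu^2K(z)$ for the matrix elements in Eq.~(\ref{sampling}). For each of the three settings, record $M$ fourfold coincidences, with the four delays of each event drawn independently and uniformly from $[-T,T]$. Then
\begin{equation}
\label{ghat}
\hat g_j(z)=\frac{16}{M}\sum_{\text{events}}S\,e^{-i\tau\cdot x+i\tau'\cdot y}
\end{equation}
is an unbiased estimate of $k(z+a_j)k^*(z)$ for $j=0,1,2$. For $j=1,2$ we also put $\hat g_{j+2}(x,y)=\hat g_j^*(y,x)$.

Choose a finite connected set $\Lambda$ of lattice points on which $k\neq0$. Choose a root in $\Lambda$ and, for every $z\in\Lambda$, a nearest-neighbor path in $\Lambda$ from the root to $z$. Define $\hat k(z)$ to have modulus $|\hat g_0(z)|^{1/2}$. Its phase is the sum of the phases of the $\hat g_j$ along the path, with a minus sign for backward steps. The estimate of the state is
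\begin{equation}
\label{rhohat}
\hat\rho=(\hat X^\dagger\hat X)^{1/2},\qquad \hat X=\sum_{z\in\Lambda}\hat k(z)|e_x\rangle\langle e_y| .
\end{equation}
Its sensitivity to noise is measured by
\begin{equation}
\label{kappa}
\kappa^2=\sum_{z\in\Lambda}\Big(\frac1{|k(z)|}+2|k(z)|\,\ell(z)\Big)^2,\qquad
\ell(z)=\sum_{(z',z'')}\frac1{|k(z')k(z'')|},
\end{equation}
where the last sum runs over the edges of the path to $z$.

\medskip\noindent\textbf{Result 4.} \emph{(a) For every time-limited $\rho$, with probability at least $1-\eta$,}
\begin{equation}
\label{error}
\|\hat\rho-\rho\|_2^2\le2\kappa^2\delta^2+2\sum_{z\notin\Lambda}|k(z)|^2,\qquad
\delta=128\sqrt{\frac{\ln(20|\Lambda|/\eta)}{M}} .
\end{equation}
\emph{(b) For a random mixed state on $\mathcal H_d$ with $d$ large, $M=O(d^{14}\ln^4d/\epsilon^2)$ gives $\|\hat\rho-\rho\|_1\le\epsilon$ with probability at least $0.9$.}
\medskip

The proof is in Appendix \ref{app:E}. The sum in Eq.~(\ref{error}) runs over the rest of the lattice and tends to zero as $\Lambda$ grows. Since $\kappa$ is finite for almost every offset, every time-limited state can be estimated to any accuracy.

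Results 2 and 4(b) concern the same ensemble and the same norm. Two pairs with a fixed shift of $1/d$ of the bandwidth are therefore exponentially more efficient than one pair with a shift tunable over, say, $99\%$ of it. When all measurements are allowed, joint measurement of copies saves only a polynomial factor in full tomography \cite{CLL}.

\section{\label{sec:5}Discussion}

Table \ref{tab} compares the schemes. In single-pair shearing, the shifter must bridge the two frequencies whose coherence is measured. In the two-pair interferometer, the second pair bridges them, and the shifter only has to link neighboring matrix elements.

\begin{table}[h]
\caption{\label{tab}Interferometric characterization of time-frequency states.}
\begin{ruledtabular}
\begin{tabular}{llll}
Scheme & States & Nonzero shifts & Additional light\\
\hline
Ref.~\cite{Li} & pure, factorized, (anti)symmetric & scanned over the spectrum & none\\
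Ref.~\cite{Davis20} & pure & one & none\\
Refs.~\cite{Rohde,Davis18,Davis20} & mixed & scanned over the spectrum & none\\
Refs.~\cite{Wasilewski,Thiel,Thekkadath} & mixed & none & known reference\\
Result 1 & time-limited, rank $\le r$ & $r$ & none\\
Result 3 & time-limited, any rank & one & unknown pair\\
\end{tabular}
\end{ruledtabular}
\end{table}

Several imperfections cancel exactly. Suppose that the arms have unknown dispersion and frequency-dependent loss, independent of the settings and, in the shifted arm, located after the shifter. Suppose also that the two detectors of each station share an unknown spectral efficiency. If scores are summed per input pulse, $F_0$, $F_1$ and $F_2$ are all multiplied by the same function $w(z)$ (Appendix \ref{app:C}). The data still determine $\rho$, provided that $wL^*$ is nonzero on a set of positive measure (Appendix \ref{app:D}).

Double emission into one input is harmless if the relative pump phase of the two inputs is randomized. Each photon of such an event reaches its station through a known arm, so the event has mean score zero. Other systematic errors enter the bound additively. An error of at most $\zeta$ in each $C_j$ adds $16\zeta$ to $\delta$ in Eq.~(\ref{error}). This covers any source within $\zeta/2$, in trace norm, of a time-limited state.

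A window of $100$~ps corresponds to $\mu/2\pi=10$~GHz, whatever the optical bandwidth. Larger shifts have been applied to single-photon pulses with electro-optic modulators \cite{Wright}. The shifter must be synchronized with the pump, and each interferometer must be phase-stable. The two pairs need no mutual optical phase.

The price is fourfold coincidence counting and a scan of four delays. The exponent in Result 4(b) has not been optimized, and the constant $c$ in Result 2 is small, so that comparison is asymptotic and does not predict acquisition times. The polynomial bound is also not claimed for every state: $\kappa$ is large when important parts of $K$ are separated by regions where it nearly vanishes. For a source of low rank, Result 1(a) is the simpler option.

\section{\label{sec:6}CONCLUSIONS}

Two photon pairs, slow detectors and one fixed frequency shift determine every time-limited biphoton density operator, together with the arbitrary unknown state of its partner. This removes the purity, factorization and symmetry assumptions of the generalized combination interferometer, as well as its scan of the shift. Neither the second pair nor the shift can be dropped. One pair with finitely many shifts is incomplete, and so is any number of pairs with no shift. For random mixed states and a shifter that covers only a fraction of the spectrum, the second pair reduces the number of emissions needed from exponential to polynomial.

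\appendix

\section{\label{app:A}The coincidence probability for one pair and the proof of Result 1}

A Mach-Zehnder interferometer sends a photon to output $s=\pm1$ with the operator $(1+se^{i\theta}A)/2$. The corresponding measurement operator is $[1+s\RE(e^{i\theta}A)]/2$, which gives Eq.~(\ref{R1}). Equation (\ref{C1}) follows from
\begin{equation}
\label{cycle}
\frac12\sum_{\theta\in\{0,\pi/2\}}e^{-i\theta}\,\RE(e^{i\theta}A)=\frac A2 .
\end{equation}
The weight $e^{i\theta}$ gives $A^\dagger/2$ instead. Since $U(\tau,\nu)^\dagger=e^{i\tau\nu}U(-\tau,-\nu)$, the same data provide both signs of each shift.

\emph{Part (a).} The data give $K(x+\mu n,x)$ for all $x$ and all $n\in\{-r,\dots,r\}^2$. Let $\rho$ have rank $r'\le r$, and put $v(x)=(\sqrt{p_1}f_1(x),\dots,\sqrt{p_{r'}}f_{r'}(x))$. Then $K$ is the Gram kernel of the vectors $v(x)\in\mathbb C^{r'}$. We first use a rank-stabilization argument, similar to that for flat moment matrices \cite{CF}, to show that small squares of lattice points span $\mathbb C^{r'}$.

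Let $Q_m=\mu\{0,\dots,m\}^2$. Let $\mathcal V_m(x)$ be the span of $v$ on $x+Q_m$, and let $n_m=\max_x\dim\mathcal V_m(x)$. The maximum is attained outside the zero set of a nonzero analytic minor. A countable union of null sets is null, so there is a lattice $\mathcal L=x_0+\mu\mathbb Z^2$ on which it is attained at every point and for every $m$.

Suppose that $n_{m+1}=n_m$. For $x\in\mathcal L$, the spaces $\mathcal V_m(x)$, $\mathcal V_m(x+(\mu,0))$ and $\mathcal V_m(x+(0,\mu))$ lie in $\mathcal V_{m+1}(x)$ and have its dimension. They therefore coincide. Thus $\mathcal V_m$ is constant on $\mathcal L$ and contains $v(x)$ for every $x\in\mathcal L$. If it were a proper subspace, a nontrivial combination of the $f_n$ would vanish on $\mathcal L$. All its Fourier coefficients would then vanish, contradicting the independence of the $f_n$. Hence $n_m$ increases strictly from $n_0=1$ until it reaches $r'$, and $n_{r-1}=r'$.

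Let $\rho'$ be a time-limited state of any rank with the same data, and define $v'(x)\in\ell^2$ in the same way. On each square $x+Q_r$ with $x\in\mathcal L$, the Gram matrices of $v$ and $v'$ agree. So $v'=J_xv$ on that square for an isometry $J_x:\mathbb C^{r'}\to\ell^2$. Neighboring squares share a translate of $Q_{r-1}$, on which $v$ spans $\mathbb C^{r'}$. All the $J_x$ are therefore equal. The kernels agree on $\mathcal L\times\mathcal L$, and Eq.~(\ref{sampling}) gives $\rho'=\rho$.

\emph{Parts (b) and (c).} Let $h(x)$ be either $\omega_s$ or $\omega_s+\omega_i$, regarded also as a multiplication operator. Say that a bounded operator $E$ has frequency $\nu$ if $e^{ith}Ee^{-ith}=e^{i\nu t}E$ for all $t$. Given $\nu_1,\dots,\nu_{r-1}$ and the JSA $b$ of a smooth pulse inside the window, define an operator $X$ by the kernel
\begin{equation}
X(x,y)=i\,q\big(h(x)-h(y)\big)\,b(x)b^*(y),\qquad q(\xi)=\xi\prod_{n=1}^{r-1}(\xi^2-\nu_n^2).
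\end{equation}
If $E$ has frequency $\nu$, then $\Tr[Ee^{-ith}|b\rangle\langle b|e^{ith}]=e^{i\nu t}\langle b|E|b\rangle$. Applying $iq(i\partial_t)$ at $t=0$ gives
\begin{equation}
\label{null}
\Tr[EX]=iq(-\nu)\langle b|E|b\rangle=0\qquad\text{for }\nu\in\{0,\pm\nu_1,\dots,\pm\nu_{r-1}\}.
\end{equation}
In particular, $\Tr X=0$.

The functions $b_n=h^nb$ with $0\le n\le2r-1$ are linearly independent. They are time-limited, because multiplication by $h$ is a derivative in time. Since $q$ is real and odd, $X=\sum_{m,n}i\Gamma_{mn}|b_m\rangle\langle b_n|$ with a nonzero real antisymmetric $2r\times2r$ matrix $\Gamma$. The spectrum of the Hermitian matrix $i\Gamma$ is symmetric about zero. By Sylvester's law of inertia, the positive and negative parts $X_\pm$ of $X$ have rank at most $r$. They have equal nonzero traces. Thus $\rho_\pm=X_\pm/\Tr X_+$ are orthogonal time-limited states that agree on all the operators in Eq.~(\ref{null}).

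For (b), take $h=\omega_s$ and let the $\nu_n$ be the available shifts. Each measurement operator in Eq.~(\ref{R1}) is a sum of operators with frequencies $0$ and $\pm\nu_s$, so $\rho_+$ and $\rho_-$ give the same probabilities.

For (c), take $h=\omega_s+\omega_i$ and count loss modes as unobserved outputs. The network is a finite sum of maps, each of which changes the total frequency by a definite amount. Slow detection commutes with the total frequency. Every measurement operator is therefore a sum of operators whose frequencies lie in one finite set. Choose $r$ and the $\nu_n$ to cover this set.

\section{\label{app:B}The proof of Result 2}

In an apparatus of range $\Delta$, the change of $\omega_s+\omega_i$ lies in an interval of length $2\Delta$. Two inputs whose total-frequency supports are more than $2\Delta$ apart thus have disjoint total-frequency supports at the output. It follows that
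\begin{equation}
\label{rule}
\langle f|E|f'\rangle=0
\end{equation}
for such inputs, where $0\le E\le1$ is the operator of any set of outcomes.

\emph{Two spectrally separated subspaces.} Put $\gamma=1-\beta$, $p=\lfloor0.9\gamma d\rfloor$ and $m=\lfloor\gamma^2d/50\rfloor$, and use units with $\mu=1$. The $n$th Fourier mode of one photon has the spectrum $\chi(\omega)/(\omega-n)$, where $\chi(\omega)=(e^{2\pi i\omega}-1)/(2\pi i)$. A vector of $\mathcal H_d$ with coefficients $c_{nn'}$ therefore has the JSA
\begin{equation}
f(x)=\chi(\omega_s)\chi(\omega_i)\sum_{n,n'=0}^{d-1}\frac{c_{nn'}}{(\omega_s-n)(\omega_i-n')} .
\end{equation}
Let $\mathcal D$ be the subspace on which $\sum_nn^jc_{nn'}=0$ for every $n'$ and $\sum_{n'}n'^jc_{nn'}=0$ for every $n$, for all $0\le j<m$. These are $2md$ linear conditions.

For $j\le m$, the quotient $(\omega^j-n^j)/(\omega-n)$ is a polynomial in $n$ of degree less than $m$. On $\mathcal D$, multiplying $f$ by $\omega_s^j\omega_i^{j'}$ with $j,j'\le m$ is thus the same as multiplying $c_{nn'}$ by $n^jn'^{j'}$. Consequently, for any polynomial $P$ of degree at most $m$,
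\begin{equation}
\label{moment}
\|P(\omega_s+\omega_i)f\|^2=\sum_{n,n'}|P(n+n')c_{nn'}|^2,\qquad f\in\mathcal D .
\end{equation}

Let $\mathcal S_1$ consist of the vectors in $\mathcal D$ supported on $n+n'\le p$. Let $\mathcal S_2$ be its image under $(n,n')\to(d-1-n,d-1-n')$, a map that preserves $\mathcal D$. For large $d$ these subspaces are orthogonal. Their common dimension is
\begin{equation}
u\ge\tfrac12(p+1)(p+2)-2md\ge(0.405-0.04)\gamma^2D>\gamma^2D/3 .
\end{equation}
Take a unit vector $f\in\mathcal S_1$ and use Eq.~(\ref{moment}) with $P(\xi)=\xi^m$. The part of $f$ with $\omega_s+\omega_i\ge0.99\gamma d$ has norm at most $(p/0.99\gamma d)^m\le1.1^{-m}$. For a unit vector $f'\in\mathcal S_2$, the choice $P(\xi)=(2d-2-\xi)^m$ gives the same bound for the part with $\omega_s+\omega_i\le2d-2-0.99\gamma d$. The remaining parts are separated by $2\beta d+0.02\gamma d-2$, which exceeds $2\Delta$ for large $d$. Equation (\ref{rule}) then gives
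\begin{equation}
\label{leak}
|\langle f|E|f'\rangle|\le2\times1.1^{-m}.
\end{equation}

\emph{A symmetry of the ensemble.} Split the rows of $G$ into blocks $G_1$, $G_2$ and $G_0$, belonging to $\mathcal S_1$, $\mathcal S_2$ and their orthogonal complement. Let $\Pi$ project onto the null space of $G_0$, which almost surely has dimension $2u$. Replace $G_1$ by $G_1(1-2\Pi)$, and call the resulting state $\rho'$. The matrix $1-2\Pi$ is unitary and depends only on $G_0$, so $\rho'$ has the same distribution as $\rho$. Only the block $G_1G_2^\dagger$ of $W$ and its adjoint change. Hence
\begin{equation}
\rho-\rho'=Y+Y^\dagger,\qquad Y=\frac{2G_1\Pi G_2^\dagger}{\Tr W}=\frac{2Z_1Z_2^\dagger}{\Tr W},\qquad\|\rho-\rho'\|_1=2\|Y\|_1 .
\end{equation}
Here $Y$ maps $\mathcal S_2$ to $\mathcal S_1$, and $Z_1,Z_2$ are independent $u\times2u$ standard complex Gaussian matrices.

The following limits hold in probability as $d\to\infty$. By the law of large numbers, $\Tr W/D^2\to1$ and $\|Z_2\|_2^2/u^2\to2$. Given $Z_2$, the quantity $\|Z_1Z_2^\dagger\|_2^2$ is a sum of $u$ independent terms, each with mean $\|Z_2\|_2^2$ and variance at most $\|Z_2\|_2^4$. So $\|Z_1Z_2^\dagger\|_2^2/u^3\to2$. The largest singular value of a $u\times2u$ standard Gaussian matrix, divided by $\sqrt u$, tends to $1+\sqrt2$ \cite{Bai}. Using $\|Y\|_1\ge\|Y\|_2^2/\|Y\|_\infty$, we obtain
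\begin{equation}
\label{far}
\|\rho-\rho'\|_1\ge\Big[\frac{8}{(1+\sqrt2)^2}-o(1)\Big]\frac{u^2}{D^2}>\frac{\gamma^4}{10}
\end{equation}
with probability $1-o(1)$.

\emph{Indistinguishability.} Since $\|Y\|_1\le1$, Eq.~(\ref{leak}) gives $|\Tr[E(\rho-\rho')]|\le4\times1.1^{-m}$. This bounds the total variation distance of one outcome, given any previous history. For $M$ adaptively measured pairs, the two distributions of the full record are thus at distance at most $4M\times1.1^{-m}$.

When Eq.~(\ref{far}) holds, no estimate is within $\gamma^4/20$ of both states. The two success probabilities then sum to at most $1+4M\times1.1^{-m}$. Averaging over $G$ gives $1.8\le1+4M\times1.1^{-m}+o(1)$. Therefore $M\ge1.1^m/6$ for large $d$, which proves the claim.

\section{\label{app:C}The coincidence probability for two pairs}

Consider the two signal photons and drop the subscript $s$. At the input, order the tensor factors by pair, and at the output, order them by station. Let $\Sigma$ exchange the factors. At each final beam splitter, the photon from $\rho$ reaches the detector labeled $s$ with amplitude $1/\sqrt2$, and the photon from $\sigma$ reaches it with amplitude $s/\sqrt2$.

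Clicks $s_A$ and $s_B$ at the two stations can arise in two ways, according to which photon went to A. The transition operator is
\begin{equation}
\label{amp}
\tfrac14\big[s_B\,e^{i\theta}A\otimes1+s_A\,(1\otimes B)\Sigma\big].
\end{equation}
Multiplying it on the left by its adjoint gives the measurement operator
\begin{equation}
E_{s_As_B}=\tfrac18\big[1+s_As_B\RE(e^{i\theta}V)\big],\qquad V=\Sigma(A\otimes B^\dagger).
\end{equation}
These four operators sum to $1/2$. The same holds for the idlers, so a fourfold coincidence has probability $1/4$. Conditioned on it, the coincidence probability is
\begin{equation}
R(s_1,s_2)=\frac14\Tr\Big\{(\rho\otimes\sigma)\big[1+s_1\RE(e^{i\theta_s}V_s)\big]\big[1+s_2\RE(e^{i\theta_i}V_i)\big]\Big\}.
\end{equation}
By Eq.~(\ref{cycle}), $\langle S\rangle=\Tr[V_sV_i(\rho\otimes\sigma)]$. The product $\Sigma_s\Sigma_i$ exchanges the two pairs, and $\Tr[\Sigma_s\Sigma_i(X\otimes X')]=\Tr[XX']$. With $A$ and $B$ again denoting the two-photon operators, this gives $\langle S\rangle=\Tr[A\rho B^\dagger\sigma]$.

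The operator $A\rho B^\dagger$ has the kernel $e^{i\tau\cdot x}K(x+\nu,y)e^{-i\tau'\cdot y}$, and $L(y,x)=L^*(x,y)$. This proves Eq.~(\ref{C2}). Both kernels are square-integrable, so their product is integrable and is determined almost everywhere by its Fourier transform.

To include imperfections, return to one interferometer. Let $A$ and $B$ contain a spectral filter after the shifter, and let the photon from $\sigma$ pass through filters $A'$ and $B'$. An efficiency shared by the detectors of a station can be absorbed into these filters. Equation (\ref{amp}) becomes $\frac14[s_Be^{i\theta}A\otimes B'+s_A(A'\otimes B)\Sigma]$, and
\begin{equation}
\sum_{s_A,s_B}s_As_BE_{s_As_B}=\tfrac12\RE\big[e^{i\theta}\,\Sigma(A'^\dagger A\otimes B^\dagger B')\big].
\end{equation}
The filters multiply the integrand of Eq.~(\ref{C2}) by a function of the detected frequencies $x$ and $y$ that does not depend on $\nu$. This is the factor $w(z)$ of Sec.~\ref{sec:5}.

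\section{\label{app:D}The proof of Result 3 and an example}

We prove a slightly stronger statement, which includes the factor $w$. Let $K$ and $K'$ be the kernels of time-limited states $\rho$ and $\rho'$. Let $N$ and $N'$ be measurable functions, with $N\neq0$ on a set of positive measure. Suppose that, almost everywhere,
\begin{equation}
\label{same}
F_j(z)=K(z+a_j)N(z)=K'(z+a_j)N'(z),\qquad j=0,1,2.
\end{equation}
We show that $\rho'=\rho$ and that $N'=N$ almost everywhere. Result 3 is the case $N=L^*$, $N'=L'^*$, since the kernel of a state is never zero almost everywhere.

Because $K\neq0$ almost everywhere, $F_0$ is nonzero on a set of positive measure, and on this set $NN'\neq0$. Write the product $F_jF_0$ in the two mixed ways allowed by Eq.~(\ref{same}) and cancel $NN'$. On the same set, this gives
\begin{equation}
\label{cross}
K(z+a_j)K'(z)=K'(z+a_j)K(z),\qquad j=1,2 .
\end{equation}
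Both sides are real-analytic, so Eq.~(\ref{cross}) holds for all $z$. Taking its complex conjugate and exchanging $x$ with $y$ gives the same identity for $j=3,4$.

Choose $z_0$ such that $K$ has no zero on $z_0+\mu\mathbb Z^4$. Almost every $z_0$ has this property. By Eq.~(\ref{cross}), $K'/K$ takes equal values at neighboring lattice points, so it is constant on the lattice. Equation (\ref{sampling}) shows that $\rho'$ is a multiple of $\rho$, and the unit traces give $\rho'=\rho$. Dividing $F_0$ by $K$ gives $N'=N$.

For real-analytic kernels and shifts $\mu,\mu'$ of irrational ratio, Eq.~(\ref{cross}) holds for both step lengths. The same argument shows that $K'/K$ is constant on $z_0+(\mu\mathbb Z+\mu'\mathbb Z)^4$ for almost every $z_0$. This countable set is dense. By continuity $K'$ is a multiple of $K$ everywhere, and the proof ends as before.

As an example, take any positive Gaussian $f_0(x)$, a pump chirp $\alpha$, and Gaussian timing jitter with standard deviation $t_0$. With $\Omega=\omega_s+\omega_i$ and $\Omega'=\omega_s'+\omega_i'$, the kernel is
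\begin{equation}
K(x,y)=f_0(x)f_0(y)\,e^{-t_0^2(\Omega-\Omega')^2/2}\,e^{i\alpha(\Omega^2-\Omega'^2)} .
\end{equation}
This state is mixed for $t_0>0$, and $f_0$ need not factorize or have exchange symmetry. For $\sigma=\rho$,
\begin{equation}
F_0=f_0^2(x)f_0^2(y)\,e^{-t_0^2(\Omega-\Omega')^2},\qquad \arg F_1=\arg F_2=\alpha\big[(\Omega+\mu)^2-\Omega^2\big].
\end{equation}
The unshifted interferogram gives $f_0$ and the jitter, even when $\mu t_0\ll1$. The phases of the shifted interferograms telescope along any lattice path, so Eq.~(\ref{ratio}) returns the phase $\alpha(\Omega^2-\Omega'^2)$ up to a constant.

\section{\label{app:E}The proof of Result 4}

\emph{Part (a).} A frequency shift preserves the time window, so $C_j=\Tr[A\rho B^\dagger\rho]$ vanishes when any delay exceeds $T$ in magnitude. Since $F_j$ is continuous and integrable, Fourier inversion holds at every point:
\begin{equation}
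k(z+a_j)k^*(z)=\mu^4F_j(z)=\frac1{T^4}\int_{[-T,T]^4}d^2\tau\,d^2\tau'\;C_j(\tau,\tau')\,e^{-i\tau\cdot x+i\tau'\cdot y}.
\end{equation}
The domain has volume $16T^4$, so Eq.~(\ref{ghat}) is unbiased.

Each $\hat g_j(z)$ is the mean of $M$ independent terms of modulus $64$. Hoeffding's inequality \cite{Hoeffding}, applied to the real and imaginary parts, bounds the probability of an error above $\delta$ by $4\exp(-M\delta^2/128^2)$. The reconstruction uses at most $5|\Lambda|$ of these estimates. With probability at least $1-\eta$, all of them are therefore accurate to $\delta$. We work on this event.

For the moduli, we have
\begin{equation}
\big|\,|\hat k(z)|-|k(z)|\,\big|=\frac{\big|\,|\hat g_0(z)|-|k(z)|^2\big|}{|\hat k(z)|+|k(z)|}\le\frac{\delta}{|k(z)|}.
\end{equation}
For the phases, we use $|e^{i\arg\hat g}-e^{i\arg g}|\le2|\hat g-g|/|g|$. Errors in a product of unit complex numbers at most add, so the phase factor accumulated on the path to $z$ is accurate to $2\delta\ell(z)$. If $\varphi$ is the phase of $k$ at the root, then
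\begin{equation}
|\hat k(z)-e^{-i\varphi}k(z)|\le\delta\Big(\frac1{|k(z)|}+2|k(z)|\ell(z)\Big).
\end{equation}
Squaring and summing gives $\|\hat X-e^{-i\varphi}\rho\|_2^2\le\kappa^2\delta^2+\sum_{z\notin\Lambda}|k(z)|^2$.

The Araki-Yamagami inequality \cite{AY} states that $\|\,|X|-|X'|\,\|_2\le\sqrt2\,\|X-X'\|_2$ for Hilbert-Schmidt operators, where $|X|=(X^\dagger X)^{1/2}$. Since $|e^{-i\varphi}\rho|=\rho$, Eq.~(\ref{error}) follows.

\emph{Part (b).} Take $\Lambda=\mu\{0,\dots,d-1\}^4$ and fixed paths with at most $4d$ edges. The sum over $z\notin\Lambda$ vanishes, and the $k(z)$ are the entries $W_{mn}/\Tr W$ with $1\le m,n\le D$.

Put $\xi_{mn}=|W_{mn}|^2/W_{nn}$. Given the $n$th row of $G$, the variables $\xi_{mn}$ with $m\neq n$ are independent and exponentially distributed with mean one. Also, $\xi_{nn}=W_{nn}$ is a sum of $D$ independent such variables. Let $\mathcal E$ be the event that
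\begin{equation}
D/2\le W_{nn}\le2D,\qquad D^{-3}\le\xi_{mn}\le3\ln D\qquad\text{for all }m\neq n .
\end{equation}
A Chernoff bound for the diagonal and a union bound show that $\mathcal E$ fails with probability $O(1/D)$. On $\mathcal E$ we have $D^2/2\le\Tr W\le2D^2$, and hence
\begin{equation}
\label{entries}
\frac{\xi_{mn}}{8D^3}\le|k_{mn}|^2\le\frac{8\xi_{mn}}{D^3}.
\end{equation}

Let $\lambda=1+3\ln D$, so that $\int_{D^{-3}}^\infty\xi^{-1}e^{-\xi}d\xi\le\lambda$. Write $\mathbb E_{\mathcal E}$ for the expectation of a quantity multiplied by the indicator of $\mathcal E$. Every edge joins two entries in one column or in one row, and Hermiticity reduces the second case to the first. Independence within a column, together with $1/\xi_{nn}\le1$ on $\mathcal E$, gives
\begin{equation}
\mathbb E_{\mathcal E}|k(z)|^{-2}\le8D^3\lambda,\qquad
\mathbb E_{\mathcal E}|k(z')k(z'')|^{-2}\le64D^6\lambda^2
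\end{equation}
for every site and every edge. By the Cauchy-Schwarz inequality, $\mathbb E_{\mathcal E}\,\ell(z)^2\le(4d)^2\,64D^6\lambda^2=1024D^7\lambda^2$.

On $\mathcal E$, Eq.~(\ref{entries}) bounds $|k|^2$ by $8\lambda/D^3$ off the diagonal and by $16/D^2$ on it. These deterministic bounds sum to at most $(8\lambda+16)/D$. Therefore
\begin{equation}
\mathbb E_{\mathcal E}\,\kappa^2\le\mathbb E_{\mathcal E}\sum_{z\in\Lambda}\Big(\frac2{|k(z)|^2}+8|k(z)|^2\ell(z)^2\Big)
\le16D^5\lambda+8192(8\lambda+16)D^6\lambda^2 .
\end{equation}
By Markov's inequality, $\kappa^2=O(d^{12}\ln^3d)$ with probability at least $0.95$ for large $d$.

Both $\hat\rho$ and $\rho$ act on $\mathcal H_d$. Part (a) with $\eta=0.05$ thus gives $\|\hat\rho-\rho\|_1\le\sqrt D\,\|\hat\rho-\rho\|_2\le\sqrt2\,d\,\kappa\delta$. This is at most $\epsilon$ for $M=O(d^{14}\ln^4d/\epsilon^2)$. The three settings consume $24M$ pairs on average.

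\end{document}
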